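\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\ess}{\mathrm{ess}}

\title{A short construction of normalized solutions to mass supercritical Schr\"odinger equations with radial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrillo and Jeanjean proved that the mass supercritical equation
\[
-\Delta u+V(x)u+\lambda u=|u|^{q-2}u,\qquad u\in H^1(\R^N),\quad N\ge2,
\]
has a positive mountain pass solution for every prescribed $L^2$ norm below an explicit threshold, provided that $V$ is bounded, radial and admits a ground state. We give a short self-contained proof, with the same minimax level and a threshold at least as large. It consists in applying two energy decreasing maps to almost optimal paths: a truncated dilation, followed by a convex minimization on the $L^2$ ball. The monotonicity trick, Morse indices, blow-up analysis and Liouville theorems are not needed, and neither is an abstract minimax theorem.
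\end{abstract}

{\small\noindent Key Words: Nonlinear Schr\"odinger equations; $L^2$-supercritical; Normalized solutions; Mountain pass; Truncated dilations.}

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
-\Delta u+V(x)u+\lambda u=|u|^{q-2}u,\qquad u\in H^1(\R^N),
\end{equation}
where $N\ge2$ and $2+\frac4N<q<2^*$, with $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=+\infty$ for $N=2$. Its solutions are the profiles of the standing waves $e^{i\lambda t}u(x)$ of a nonlinear Schr\"odinger equation. We prescribe $\|u\|_2=\mu>0$ and leave $\lambda\in\R$ free. For a radial potential, this leads to looking for critical points of
\[
E(u)=\frac12\int_{\R^N}\big(|\nabla u|^2+V(x)u^2\big)-\frac1q\int_{\R^N}|u|^q
\qquad\text{on}\qquad
S_\mu=\{u\in H^1_\rad(\R^N)\colon\|u\|_2=\mu\}.
\]

In our range of exponents $E$ is not bounded below on $S_\mu$, and a minimax argument meets two obstacles: approximate critical points may be unbounded, and they may lose mass in the limit. For constant $V$, Jeanjean \cite{Je97} overcame both by means of the dilations $t^{N/2}u(tx)$ and the associated Pohozaev identity. With a potential, the same dilations produce the term $\int Vu\,x\cdot\nabla u$. In \cite{BMRV,MRV} this term is controlled through conditions on $|x|V(x)$.

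Carrillo and Jeanjean \cite{CJ} removed all such conditions in the radial case. They insert a parameter in front of the nonlinearity and use the monotonicity trick \cite{Je99}, in the version with Morse index information of \cite{BCJS}, to solve the problem for almost every value of the parameter. They then pass to the limit through a blow-up analysis of solutions concentrating at the origin or on spheres. To our knowledge this is so far the only proof of their theorem. The later work of He, Ikoma and Ji \cite{HIJ}, on periodic potentials and on localized nonlinearities, follows the same scheme. Our purpose is to replace this scheme, in the radial case, by a direct argument.

Let $\lambda_1(V)$ and $\lambda_\ess(V)$ be the bottom of the spectrum and of the essential spectrum of $-\Delta+V$ in $L^2_\rad(\R^N)$, and let $\underline V=\operatorname{ess\,inf}V$. We work under the hypotheses of \cite{CJ}:
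\begin{enumerate}
\item[(V0)] $V$ is radial;
\item[(V1)] $V\in L^\infty(\R^N)$;
\item[(V2)] $\lambda_1(V)$ is an eigenvalue.
\end{enumerate}
They imply $\underline V<\lambda_1(V)\le\lambda_\ess(V)<+\infty$; the strict inequality is checked in Section \ref{sec:prelim}. Set $\xi=\frac{N(q-2)}2$, so that $2<\xi<q$, and let $C_{N,q}$ be the best constant in the Gagliardo--Nirenberg inequality \eqref{GN}. For $d>0$ put
\[
m(d)=\Big(\frac{q}{\xi C_{N,q}}\Big)^{\frac1{q-2}}\Big(\frac{\xi-2}{\xi d}\Big)^{\frac{\xi-2}{2(q-2)}},
\]
and define
\begin{equation}\label{thresholds}
\mu_0:=m\big(\lambda_\ess(V)-\underline V\big)\ \le\ \mu_*:=m\big(\lambda_1(V)-\underline V\big).
\end{equation}
Finally, given $u_0,u_1\in S_\mu$, let
\[
c=c(u_0,u_1):=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}E(\gamma(t)),\qquad
\Gamma:=\{\gamma\in C([0,1],S_\mu)\colon\gamma(0)=u_0,\ \gamma(1)=u_1\}.
\]

\begin{theorem}\label{thm:main}
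Assume $(V0)$--$(V2)$ and let $\mu\in(0,\mu_*)$; in particular any $\mu\in(0,\mu_0)$ is allowed. Then there are non-negative functions $u_0,u_1\in S_\mu$ such that
\begin{equation}\label{MP}
\max\{E(u_0),E(u_1)\}\le\tfrac12\lambda_1(V)\mu^2<c(u_0,u_1).
\end{equation}
For every such pair, Equation \eqref{eq} has a positive solution $u\in S_\mu$ with $E(u)=c(u_0,u_1)$ and $\lambda>-\lambda_1(V)$.
\end{theorem}

\begin{theorem}\label{thm:min}
Assume $(V0)$--$(V2)$ and let $\mu\in(0,\mu_*)$. Then Equation \eqref{eq} has a positive solution $u\in S_\mu$ which is a local minimizer of $E$ on $S_\mu$. It satisfies $\lambda>-\lambda_1(V)$ and $E(u)<\frac12\lambda_1(V)\mu^2$, so it differs from the solution of Theorem \ref{thm:main}.
\end{theorem}

\begin{remark}
The number $\mu_0$ is the threshold of \cite[Lemma 3.1]{CJ}, written in closed form. The paths in that lemma are radial, as ours are, and their endpoints are non-negative and satisfy \eqref{MP}. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.1]{CJ}, with the same minimax level. Theorem \ref{thm:min} gives the second solution of \cite{CJ}, which is also constructed there among radial functions.
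\end{remark}

\begin{remark}
The bound on $\mu$ serves only to produce a pair satisfying \eqref{MP}. The last assertion of Theorem \ref{thm:main} is proved for every $\mu>0$.
\end{remark}

Let us describe the two maps on which the proof rests. The first one, $T$, prevents the loss of mass. Given $u$, we replace the concave part of $E$ by its tangent at $|u|$, and we minimize the resulting convex functional on the ball $\{\|v\|_2\le\mu\}$. Because of (V2), the minimizer $Tu$ lies on $S_\mu$ and its multiplier exceeds $-\lambda_1(V)$. The map $T$ is continuous from $L^q$ to $H^1$ and lowers the energy, and its fixed points are positive solutions. It thus takes the place of both a deformation lemma and a Palais--Smale condition.

The second map provides boundedness. We dilate $u$ only in a ball whose radius $R$ is a small multiple of $\|\nabla u\|_2$. For this radius the change in the potential term, at rate $R\|\nabla u\|_2$, is small compared with $\|\nabla u\|_2^2$. On the other hand $R$ is large enough for the Strauss inequality to bound $u$ by a constant outside the ball, where the nonlinearity is then harmless. The outcome is the following statement, in which (V2) plays no role.

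\begin{theorem}\label{thm:dil}
Assume $(V0)$--$(V1)$ and let $\mu>0$, $b\in\R$. There are constants $\eps\in(0,1]$ and $K,C\ge1$ with the following property. On the set
\[
Y=\{u\in H^1_\rad(\R^N)\colon\|u\|_2\le\mu,\ E(u)\le b,\ \|\nabla u\|_2\ge K\}
\]
there is a map $\eta\colon[0,\eps]\times Y\to H^1_\rad(\R^N)\setminus\{0\}$, continuous as a map into $L^q(\R^N)$, such that $\eta(0,u)=u$ and
\[
\|\eta(s,u)\|_2\le\|u\|_2,\qquad\|\nabla\eta(s,u)\|_2\le C\|\nabla u\|_2,\qquad E(\eta(s,u))\le E(u)-s.
\]
\end{theorem}

The same construction yields the a priori bound \cite[Theorem 1.10]{CJ} without its Morse index and positivity assumptions; see Corollary \ref{cor}. We do not need this bound for Theorem \ref{thm:main}.

Several ingredients are borrowed. The mountain pass geometry, Lemma \ref{lem:geo}, is that of \cite{CJ}, with $\lambda_1(V)$ in place of $\lambda_\ess(V)$. Passing from the $L^2$ sphere to the $L^2$ ball is an idea of Bieganowski and Mederski \cite{BM}. The map $T$ is one step of the concave-convex procedure \cite{YR}, which is closely related to Toland's duality \cite{To}. The truncated dilation is a finite version of the localized virial argument that Ogawa and Tsutsumi \cite{OT} combined with the Strauss inequality for the evolution equation; see also \cite{MRS}, where the truncation radius is allowed to vary. What we add is the choice $R=\eps\|\nabla u\|_2$, which handles a merely bounded potential for all $N$ and $q$ at once, and the use of the two maps on minimax paths.

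\smallskip

Section \ref{sec:prelim} collects standard facts and introduces $T$. In Section \ref{sec:MP} we prove Theorem \ref{thm:min}, and we deduce Theorem \ref{thm:main} from Theorem \ref{thm:dil}. The latter is proved in Section \ref{sec:dil}.

\medskip

{\bf Notations:} We write $H=H^1_\rad(\R^N)$, with norm $\|\cdot\|$, and $D_\mu=\{u\in H\colon\|u\|_2\le\mu\}$. We set $Q(u,v)=\int(\nabla u\cdot\nabla v+Vuv)$ and $Q(u)=Q(u,u)$. Integrals and $L^p$ norms are taken over $\R^N$ unless otherwise indicated. A radial function is identified with its profile $u(r)$, $r=|x|$.

\section{Preliminaries}\label{sec:prelim}

We shall use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|u\|_q^q\le C_{N,q}\|u\|_2^{q-\xi}\|\nabla u\|_2^{\xi},\qquad u\in H^1(\R^N),
\end{equation}
and two results of Strauss \cite{St}: the embedding $H\subset L^q(\R^N)$ is compact, and
\begin{equation}\label{Strauss}
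u(r)^2\le C_N\,r^{1-N}\|u\|_2\|\nabla u\|_2,\qquad u\in H,\ r>0.
\end{equation}
We also use the strong maximum principle \cite[Theorems 8.18 and 8.19]{GT}: if $u\in H^1(\R^N)\setminus\{0\}$ is non-negative and $-\Delta u+Mu\ge0$ weakly for some constant $M$, then $u>0$. An equation with radial data which holds against test functions in $H$ holds against all test functions, as one sees by taking their spherical means.

In the rest of this section and in Section \ref{sec:MP} we assume (V0)--(V2). Subtracting a constant from $V$ shifts $\lambda$ and $E|_{S_\mu}$ by constants and does not affect \eqref{thresholds}. We may therefore suppose that
\[
\lambda_1(V)=0 .
\]
Then $Q\ge0$ on $H$. So $Q$ is convex and, by the compact embedding, $E$ is sequentially weakly lower semicontinuous on $H$. Let $\varphi$ be the absolute value of an eigenfunction for $\lambda_1(V)$, with $\|\varphi\|_2=1$. Since $Q(\varphi)=0=\min_HQ$, we have
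\begin{equation}\label{ground}
Q(\varphi,h)=0\quad\text{for all }h\in H,
\end{equation}
and $\varphi>0$ by the maximum principle. Moreover $\underline V\le-\|\nabla\varphi\|_2^2<0$.

Fix $\mu>0$. For $u\in L^q_\rad(\R^N)\setminus\{0\}$ consider the convex functional
\[
F_u(v)=\frac12Q(v)-\int|u|^{q-1}v+\frac{q-1}q\|u\|_q^q,\qquad v\in H.
\]
By Young's inequality,
\begin{equation}\label{major}
E\le F_u\ \text{ on }H,\qquad\text{and}\qquad F_u(u)=E(u)\ \text{ if }0\le u\in H.
\end{equation}

\begin{lemma}\label{lem:T}
The functional $F_u$ has a unique minimizer $Tu$ on $D_\mu$. Moreover:
\begin{itemize}
\item[(i)] $Tu\in S_\mu$ and $Tu\ge0$, and $T\colon L^q_\rad(\R^N)\setminus\{0\}\to H$ is continuous;
\item[(ii)] if $0\le u\in D_\mu\setminus\{0\}$, then $E\le E(u)$ on the segment joining $u$ to $Tu$;
\item[(iii)] if $0\le u\in D_\mu\setminus\{0\}$ and $E(u)\le E(Tu)$, then $u\in S_\mu$ and $u$ is a positive solution of \eqref{eq} with $\lambda>0$.
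\end{itemize}
\end{lemma}

\begin{proof}
The functional $F_u$ is convex, continuous and coercive on the closed convex set $D_\mu$, so it has a minimizer $v$. As $F_u(|v|)\le F_u(v)$, we may take $v\ge0$. By \eqref{ground},
\[
F_u(v+t\varphi)=F_u(v)-t\int|u|^{q-1}\varphi<F_u(v)\qquad\text{for }t>0,
\]
which forces $\|v\|_2=\mu$. Hence there is a multiplier $\lambda\in\R$ such that
\begin{equation}\label{EL}
Q(v,h)+\lambda\int vh=\int|u|^{q-1}h\qquad\text{for all }h\in H.
\end{equation}
The choice $h=\varphi$ gives $\lambda\int v\varphi=\int|u|^{q-1}\varphi>0$, so $\lambda>0$. Since $Q\ge0$ and $V$ is bounded, there is then $\kappa=\kappa(u)>0$ with $Q(h)+\lambda\|h\|_2^2\ge2\kappa\|h\|^2$ on $H$. For $w\in D_\mu$, we use \eqref{EL} with $h=w-v$ and obtain
\begin{equation}\label{gap}
F_u(w)-F_u(v)=\frac12Q(w-v)+\frac\lambda2\|w-v\|_2^2+\frac\lambda2\big(\mu^2-\|w\|_2^2\big)\ge\kappa\|w-v\|^2.
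\end{equation}
Thus $v=Tu$ is the only minimizer.

Now take $w=T\tilde u$ in \eqref{gap} and add the inequality $F_{\tilde u}(Tu)-F_{\tilde u}(T\tilde u)\ge0$. This gives
\[
\kappa\|T\tilde u-Tu\|^2\le\int\big(|\tilde u|^{q-1}-|u|^{q-1}\big)(T\tilde u-Tu)\le C\big\||\tilde u|^{q-1}-|u|^{q-1}\big\|_{\frac q{q-1}}\|T\tilde u-Tu\|,
\]
so $T$ is continuous at $u$, and (i) holds.

Let $0\le u\in D_\mu\setminus\{0\}$. By \eqref{major} and convexity, $E\le F_u\le F_u(u)=E(u)$ on the segment from $u$ to $Tu$, which is (ii). If $E(u)\le E(Tu)$, then $F_u(u)\le F_u(Tu)$ by \eqref{major}, and so $u=Tu$. Now (iii) follows from \eqref{EL} and the maximum principle.
\end{proof}

\section{Proof of Theorem \ref{thm:min} and conditional proof of Theorem \ref{thm:main}}\label{sec:MP}

We begin with the geometry of $E$.

\begin{lemma}\label{lem:geo}
Let $\mu\in(0,\mu_*)$. There are $\tau,\alpha>0$ such that
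\begin{equation}\label{barrier}
E(u)\ge\alpha\qquad\text{for all }u\in D_\mu\text{ with }\|\nabla u\|_2=\tau.
\end{equation}
The function $u_0=\mu\varphi$ satisfies $E(u_0)<0$ and $\|\nabla u_0\|_2<\tau$, and \eqref{MP} holds for some non-negative $u_1\in S_\mu$.
\end{lemma}

\begin{proof}
Define $\tau$ by $\xi C_{N,q}\mu^{q-\xi}\tau^{\xi-2}=q$. If $u\in D_\mu$ and $\|\nabla u\|_2=\tau$, then \eqref{GN} and $\underline V<0$ give
\[
E(u)\ge\Big(\frac12-\frac1\xi\Big)\tau^2+\frac12\underline V\mu^2=:\alpha .
\]
The inequality $\alpha>0$ is equivalent to $\mu<m(-\underline V)=\mu_*$. Since $E(t\varphi)<0$ for all $t>0$, the segment from $0$ to $u_0$ does not meet $\{\|\nabla u\|_2=\tau\}$, and therefore $\|\nabla u_0\|_2<\tau$. Finally, take any non-negative $\psi\in S_\mu$ and let $u_1=t^{N/2}\psi(t\,\cdot)\in S_\mu$. We have $\|\nabla u_1\|_2=t\|\nabla\psi\|_2$ and $\|u_1\|_q^q=t^\xi\|\psi\|_q^q$, with $\xi>2$. So $E(u_1)<0$ and $\|\nabla u_1\|_2>\tau$ for large $t$, and then $c(u_0,u_1)\ge\alpha$.
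\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
The set $\Sigma=\{v\in D_\mu\colon\|\nabla v\|_2\le\tau\}$ is weakly compact, so $E$ attains its minimum on $\Sigma$ at some $u$, which we may take non-negative. We have $E(u)\le E(\mu\varphi)<0$, and in particular $u\ne0$. By Lemma \ref{lem:T}(ii) and \eqref{barrier}, the segment from $u$ to $Tu$ stays in $\{\|\nabla v\|_2<\tau\}$. Hence $Tu\in\Sigma$ and $E(u)\le E(Tu)$. By Lemma \ref{lem:T}(iii), $u\in S_\mu$ is a positive solution with $\lambda>0$. It minimizes $E$ on the relatively open subset $\{v\in S_\mu\colon\|\nabla v\|_2<\tau\}$ of $S_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:dil}]
Lemma \ref{lem:geo} provides a pair satisfying \eqref{MP}. Let $u_0,u_1$ be any such pair, so that $u_i\ge0$ and $E(u_i)\le0<c$. Note that $c<+\infty$, since the segment from $u_0$ to $u_1$ avoids $0$ and can be projected onto $S_\mu$.

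\smallskip
\emph{Step 1: deformation of paths.} Apply Theorem \ref{thm:dil} with $b=c+1$, and increase $K$ so that $K\ge\|\nabla u_i\|_2$ for $i=0,1$. For $z\in S_\mu$ with $E(z)\le c+1$ set
\[
\sigma(z)=\min\{\eps,(\|\nabla z\|_2-K)^+\},\qquad
Pz=\begin{cases}|z|&\text{if }\|\nabla z\|_2\le K,\\ |\eta(\sigma(z),z)|&\text{if }\|\nabla z\|_2\ge K.\end{cases}
\]
The map $P$ is continuous into $L^q(\R^N)$ and fixes $u_0$ and $u_1$. It satisfies
\begin{equation}\label{P}
0\le Pz\in D_\mu\setminus\{0\},\qquad\|\nabla Pz\|_2\le C\|\nabla z\|_2,\qquad E(Pz)\le E(z)-\sigma(z).
\end{equation}
Choose $\gamma_n\in\Gamma$ with $\max E\circ\gamma_n\le c+\frac1n$. By Lemma \ref{lem:T}(i), $T\circ P\circ\gamma_n$ is a continuous path in $S_\mu$ from $Tu_0$ to $Tu_1$.

We can join $u_i$ to $Tu_i$ in $S_\mu\cap\{E\le0\}$. Indeed, a point $v$ of the segment between them is non-zero, lies in $D_\mu$, and has $E(v)\le0$ by Lemma \ref{lem:T}(ii). With $k=\mu/\|v\|_2\ge1$ we get $kv\in S_\mu$ and $E(kv)\le k^2E(v)\le0$.

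Adding these two arcs to $T\circ P\circ\gamma_n$ produces an element of $\Gamma$. Since $c>0$, there is thus a point $z_n$ on $\gamma_n$ such that $w_n=Pz_n$ satisfies $E(Tw_n)\ge c$. By Lemma \ref{lem:T}(ii) and \eqref{P},
\begin{equation}\label{chain}
c\le E(Tw_n)\le E(w_n)\le c+\frac1n-\sigma(z_n).
\end{equation}

\smallskip
\emph{Step 2: passage to the limit.} From \eqref{chain} we get $\sigma(z_n)\le\frac1n$. So $\|\nabla z_n\|_2\le K+1$ for large $n$, and $\{w_n\}$ is bounded in $H$ by \eqref{P}. Along a subsequence, $w_n\to u$ weakly in $H$ and strongly in $L^q(\R^N)$, with $0\le u\in D_\mu$. The limit is not zero, because
\[
0<c\le E(Tw_n)\le F_{w_n}(Tw_n)\le F_{w_n}(0)=\frac{q-1}q\|w_n\|_q^q .
\]
Hence $Tw_n\to Tu$ in $H$. By \eqref{chain} and weak lower semicontinuity,
\[
E(u)\le c=E(Tu).
\]
Lemma \ref{lem:T}(iii) shows that $u\in S_\mu$ is a positive solution of \eqref{eq} with $\lambda>0=-\lambda_1(V)$. Since also $E(Tu)\le E(u)$, we have $E(u)=c$.
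\end{proof}

\section{A truncated dilation and proof of Theorem \ref{thm:dil}}\label{sec:dil}

In this section only (V0) and (V1) are assumed. For $s\in[0,1]$ and $R>0$, write $t=1+s$ and set
\[
\phi_s(r)=r+s\min\{r,2R\},\qquad\theta_s(r)=1+(t^{N/2}-1)\min\{1,(2-r/R)^+\}.
\]
We define the linear operator
\[
(A_{s,R}u)(r)=\theta_s(r)\,u(\phi_s(r)).
\]
For $r\le R$ this is the usual dilation $t^{N/2}u(tr)$, and for $r\ge2R$ it is the shift $u(r+2sR)$. The map $x\mapsto\phi_s(|x|)x/|x|$ is a bi-Lipschitz bijection of $\R^N$, and $\theta_s\ge1$ is bounded and Lipschitz. So $A_{s,R}$ maps $H$ injectively into itself, and $A_{0,R}$ is the identity.

\begin{lemma}\label{lem:A}
Let $u\in D_\mu$ and $w=A_{s,R}u$. With a constant $C$ depending only on $N,q,\mu$,
\begin{align}
\|w\|_2&\le\|u\|_2,\label{a1}\\
\|\nabla w\|_2&\le(1+s)\|\nabla u\|_2+Cs/R,\label{a2}\\
\|w\|_q^q&\ge(1+\xi s)\|u\|_q^q-Cs\int_{|x|\ge R}|u|^q,\label{a3}\\
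\|w-u\|_2&\le2sR\|\nabla u\|_2+Cs.\label{a4}
\end{align}
Moreover $(s,R,u)\mapsto A_{s,R}u$ is continuous from $[0,1]\times(0,+\infty)\times L^q_\rad(\R^N)$ to $L^q(\R^N)$.
\end{lemma}

\begin{proof}
Let $J=\phi_s'\,(\phi_s/r)^{N-1}$ be the Jacobian, so that $\int(f\circ\phi_s)J=\int f$ for radial $f\ge0$. Both $\phi_s'$ and $\phi_s/r$ lie in $[1,t]$, and they equal $t$ for $r<2R$. Also $\theta_s\le t^{N/2}$, and $\theta_s=1$ for $r\ge2R$. Consequently
\[
1\le\theta_s^2\le J\le t^N,\qquad0\le\theta_s-1\le Cs,\qquad|\theta_s'|\le Cs/R .
\]
The bound $\theta_s^2\le J$ gives \eqref{a1}. Since $w'=\theta_s\phi_s'\,(u'\circ\phi_s)+\theta_s'\,(u\circ\phi_s)$ and $\theta_s\phi_s'\le t\sqrt J$, we also get \eqref{a2}.

The quotient $\theta_s^q/J$ equals $t^\xi$ for $r<R$ and is at least $t^{-N}$ everywhere. As $\phi_s(R)=tR$,
\[
\|w\|_q^q\ge t^\xi\|u\|_q^q-(t^\xi-t^{-N})\int_{|x|\ge tR}|u|^q,
\]
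and \eqref{a3} follows from $t^\xi\ge1+\xi s$ and $0\le t^\xi-t^{-N}\le Cs$.

For \eqref{a4} we write
\[
w(r)-u(r)=(\theta_s(r)-1)\,u(\phi_s(r))+\min\{r,2R\}\int_0^su'(\phi_\nu(r))\,d\nu
\]
and apply Minkowski's inequality. Composition with $\phi_\nu$ does not increase $L^2$ norms, because its Jacobian is at least $1$.

Finally, the operators $A_{s,R}$ have norm at most $2^{N/2}$ on $L^q_\rad(\R^N)$. If $u$ is continuous with compact support, then $(s,R)\mapsto A_{s,R}u$ is continuous in $L^q$ by dominated convergence. Joint continuity follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dil}]
Since $\xi>2$, we can fix $\eps\in(0,1]$ so small that
\[
\delta:=\frac\xi2-1-\frac\eps2-2\eps\mu\|V\|_\infty>0 .
\]
Let $s\in[0,\eps]$, and let $u\in D_\mu$ satisfy $E(u)\le b$ and $a:=\|\nabla u\|_2\ge1/\eps$. Define
\[
\eta(s,u)=w=A_{s,R}u,\qquad\text{where}\quad R=\eps a\ge1 .
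\]
By Lemma \ref{lem:A}, $\eta$ has all the required properties, except possibly the energy estimate. Below, $C$ depends only on $N,q,\mu,b$ and $\|V\|_\infty$.

For $r\ge R$, inequality \eqref{Strauss} and $N\ge2$ give $u(r)^2\le C_N\mu a/R=C_N\mu/\eps$. Therefore
\[
\int_{|x|\ge R}|u|^q\le(C_N\mu/\eps)^{\frac{q-2}2}\mu^2\le C .
\]
Also, $E(u)\le b$ implies $\frac1q\|u\|_q^q\ge\frac12a^2-C$. We now estimate the three terms of the energy, using \eqref{a2}, then \eqref{a1} and \eqref{a4}, and then \eqref{a3}:
\begin{align*}
\frac12\big(\|\nabla w\|_2^2-\|\nabla u\|_2^2\big)&\le\Big(1+\frac\eps2\Big)sa^2+Cs,\\
\frac12\int V(w^2-u^2)\le\mu\|V\|_\infty\|w-u\|_2&\le2\eps\mu\|V\|_\infty\,sa^2+Cs,\\
-\frac1q\big(\|w\|_q^q-\|u\|_q^q\big)&\le-\frac\xi2\,sa^2+Cs .
\end{align*}
In the first line we used $a/R=1/\eps$ and $R\ge1$. Adding up, we find
\[
E(w)-E(u)\le s\,(C-\delta a^2).
\]
It remains to choose $K\ge1/\eps$ with $\delta K^2\ge C+1$.
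\end{proof}

The proof of Theorem \ref{thm:main} is now complete. We close with the a priori bound announced in the introduction.

\begin{corollary}\label{cor}
Assume $(V0)$--$(V1)$ and let $\mu>0$, $b\in\R$. There is a constant $C$ such that every solution $u\in D_\mu$ of \eqref{eq} with $\lambda\ge0$ and $E(u)\le b$ satisfies $\|\nabla u\|_2^2+\lambda\|u\|_2^2\le C$.
\end{corollary}

\begin{proof}
Suppose that $\|\nabla u\|_2\ge K$, and let $w=\eta(s,u)$. Since $q<2^*$, standard elliptic regularity gives $u\in L^\infty(\R^N)$, and $\|w\|_\infty\le2^{N/2}\|u\|_\infty$. As $u$ is a critical point of $I=E+\frac\lambda2\|\cdot\|_2^2$, Taylor's formula and \eqref{a4} yield
\[
I(w)-I(u)\ge-C_u\|w-u\|_2^2\ge-C_u's^2,
\]
with constants independent of $s$. But $I(w)-I(u)\le-s$ by Theorem \ref{thm:dil} and $\lambda\ge0$, a contradiction for small $s>0$. Hence $\|\nabla u\|_2<K$. Then $\lambda\|u\|_2^2=\|u\|_q^q-Q(u)$ is bounded by \eqref{GN}.
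\end{proof}

\begin{remark}
If $u$ solves the equation with right-hand side $\rho|u|^{q-2}u$, where $\rho\in[\frac12,1]$, then $\rho^{1/(q-2)}u$ solves \eqref{eq}, and the energy is multiplied by $\rho^{2/(q-2)}$. Thus Corollary \ref{cor} contains \cite[Theorem 1.10]{CJ}, with no condition on the Morse index or on the sign of the solutions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMRV}
T.~Bartsch, R.~Molle, M.~Rizzi, and G.~Verzini.
Normalized solutions of mass supercritical Schr\"odinger equations with potential.
{\em Comm. Partial Differential Equations}, 46(9):1729--1756, 2021.

\bibitem{BM}
B.~Bieganowski and J.~Mederski.
Normalized ground states of the nonlinear Schr\"odinger equation with at least mass critical growth.
{\em J. Funct. Anal.}, 280(11):108989, 2021.

\bibitem{BCJS}
J.~Borthwick, X.~Chang, L.~Jeanjean, and N.~Soave.
Bounded Palais--Smale sequences with Morse type information for some constrained functionals.
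{\em Trans. Amer. Math. Soc.}, 377(6):4481--4517, 2024.

\bibitem{CJ}
P.~Carrillo and L.~Jeanjean.
Normalized solutions to mass supercritical Schr\"odinger equations with radial potentials.
arXiv:2603.06390, 2026.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
{\em Elliptic partial differential equations of second order}.
Springer, second edition, 1983.

\bibitem{HIJ}
Z.~He, N.~Ikoma, and C.~Ji.
Normalized solutions of $L^2$-supercritical NLS equations with periodic potentials.
arXiv:2609.02147, 2026.

\bibitem{Je97}
L.~Jeanjean.
Existence of solutions with prescribed norm for semilinear elliptic equations.
{\em Nonlinear Anal.}, 28(10):1633--1659, 1997.

\bibitem{Je99}
L.~Jeanjean.
On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$.
{\em Proc. Roy. Soc. Edinburgh Sect. A}, 129(4):787--809, 1999.

\bibitem{MRS}
F.~Merle, P.~Rapha\"el, and J.~Szeftel.
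On collapsing ring blow-up solutions to the mass supercritical nonlinear Schr\"odinger equation.
{\em Duke Math. J.}, 163(2):369--431, 2014.

\bibitem{MRV}
R.~Molle, G.~Riey, and G.~Verzini.
Normalized solutions to mass supercritical Schr\"odinger equations with negative potential.
{\em J. Differential Equations}, 333:302--331, 2022.

\bibitem{OT}
T.~Ogawa and Y.~Tsutsumi.
Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation.
{\em J. Differential Equations}, 92(2):317--330, 1991.

\bibitem{St}
W.~A. Strauss.
Existence of solitary waves in higher dimensions.
{\em Comm. Math. Phys.}, 55(2):149--162, 1977.

\bibitem{To}
J.~F. Toland.
A duality principle for non-convex optimisation and the calculus of variations.
{\em Arch. Rational Mech. Anal.}, 71(1):41--61, 1979.

\bibitem{YR}
A.~L. Yuille and A.~Rangarajan.
The concave-convex procedure.
{\em Neural Comput.}, 15(4):915--936, 2003.

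\end{thebibliography}

\end{document}
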